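# A Forwarder Characterisation of Fair Asynchronous Multiparty Subtyping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subtyping for session types says when one participant of a protocol can be replaced by another. It is *fair* when the replacement keeps successful termination reachable from every state. Complete characterisations of fair subtyping are known for synchronous sessions and, since 2025, for asynchronous sessions with two participants. The asynchronous multiparty case has remained open.

In this paper, we settle it using forwarders, the queue-carrying proofs that Carbone, Marin and Schürmann introduced to capture multiparty compatibility. Our main result is that one type refines another exactly when there is a possibly infinite forwarder between them that satisfies an inductive validity condition. A variant of the condition is complete when the other participants are finite-state. The two refinements differ: on recursive types, the first is $\Pi^1_1$-complete and the second is $\Pi^0_3$-complete.

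## 1 Introduction

Multiparty session types [15] give each participant of a protocol a *local type*, which describes the messages it sends and receives. A subtyping relation says which local types may stand in for a given one. It is *precise* if it holds exactly when the replacement is harmless in every context. For the usual safety and liveness properties, precise relations are known for binary sessions [11, 9], for synchronous multiparty sessions [12], and for asynchronous multiparty sessions [13]. In the asynchronous case a subtype may send earlier than its supertype [19], and subtyping is undecidable [2, 17].

These relations allow a subtype to drop an output branch, even the only one that leaves a loop. *Fair* subtyping excludes this by requiring that termination stay reachable. Padovani characterised it for synchronous sessions, both binary and multiparty [20, 21]. Bravetti, Lange and Zavattaro [3] defined it for asynchronous binary sessions, proved it undecidable, and gave a sound but incomplete characterisation. Bravetti, Padovani and Zavattaro [4] then found a complete one for that binary setting. To our knowledge, no characterisation is known when fairness, asynchrony and multiple participants are all present.

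The combination raises a difficulty that does not occur with two participants. A subtype may commit to a message for one peer long before its supertype would send it. The context does not see this commitment while it makes its own choices, and termination may depend on that ignorance.

In this paper, we solve the problem with an idea of Carbone, Marin and Schürmann [8]. They describe the network by a *forwarder*, a derivation whose sequents carry the messages in transit. A forwarder follows a single interleaving, yet its existence shows that all interleavings of a set of finite types are safe. We place a forwarder between a subtype and the context of its supertype, allow it to be infinite, and determine which infinite forwarders preserve fair termination.

**Contributions and outline.** We give:

- a proof system of *fair forwarders* that is sound and complete for fair asynchronous multiparty refinement, with no termination or regularity assumption on types (§5, §6);
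- a sound and complete characterisation of refinement in finite-state contexts (§5, §6);
- the exact degree of undecidability of both refinements, and a proof that they differ, already for types with one peer (§7).

Before that, §2 presents three examples, §3 recalls types and sessions, and §4 defines refinement and its tests. Related work is in §8, and §9 concludes.

## 2 Preview

Write $q!\ell$ for sending the label $\ell$ to $q$, and $q?\ell$ for receiving it. Consider first
$$T_1=q!\{\mathit{more}.T_1,\ \mathit{done}.\mathsf{end}\},\qquad S_1=q!\mathit{more}.S_1 .$$
Ordinary subtyping accepts $S_1$ in place of $T_1$. Fair subtyping must reject it, since the session can no longer finish.

Fairness also permits replacements that ordinary subtyping forbids. Let
$$T_2=q!\mathit{bill}.L,\qquad L=r!\{\mathit{item}.L,\ \mathit{last}.\mathsf{end}\},\qquad S_2=r!\{\mathit{item}.S_2,\ \mathit{last}.q!\mathit{bill}.\mathsf{end}\}.$$
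Here $S_2$ can postpone the bill for ever, but it is always able to send it. A forwarder makes $S_2$ look like $T_2$ by storing the items until the bill arrives and then releasing the messages in the order of $T_2$.

The third example is a game of *matching pennies*. With $i,j\in\{0,1\}$, let
$$T_3=q!\mathit{go}.\,q?\{i.\,r!\{j.\,T_{ij}\}_j\}_i,\qquad S_3=r!\{j.\,q!\mathit{go}.\,q?\{i.\,S_{ij}\}_i\}_j ,$$
where $T_{ij}=S_{ij}=\mathsf{end}$ if $i=j$, and $T_{ij}=T_3$, $S_{ij}=S_3$ otherwise. The supertype picks $j$ after reading $i$, while the subtype picks $j$ first. An adversary who could inspect the stored $j$ would always answer $i\neq j$, and $S_3$ would never finish.

No context that is correct for $T_3$ can play this way, because it must supply $i$ without waiting for $j$. We will see that $S_3$ refines $T_3$. A complete validity condition must therefore hide the contents of the forwarder's queues from the context.

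## 3 Local Types and Asynchronous Sessions

**Types.** Local types are the possibly infinite trees generated by
$$T\ ::=\ \mathsf{end}\ \mid\ q!\{\ell_i.T_i\}_{i\in I}\ \mid\ q?\{\ell_i.T_i\}_{i\in I},$$
where $I$ is finite and non-empty and the labels $\ell_i$ are distinct. Each type mentions finitely many roles and labels. A type is *regular* if it has finitely many distinct subtrees. Regular types are the usual recursive types, and we present them as finite graphs.

**Traces.** An *action* is an output $q!\ell$ or an input $q?\ell$. Its *channel* is $(q,!)$ or $(q,?)$, respectively. A *trace* of $T$ is a finite word $\sigma$ of actions labelling a path from the root, and $T/\sigma$ is the subtree it reaches. The trace is *complete* if $T/\sigma=\mathsf{end}$. All actions that extend a given trace lie on the same channel.

We write $\le$ for the prefix order and $\mathrm{pref}(F)$ for the prefix closure of a set $F$, and we put $\sigma^{-1}F=\{\tau:\sigma\tau\in F\}$.

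**Sessions.** A *session* assigns types to a finite set of roles, each type mentioning only other roles of that set. An *event* is a role paired with an action. For a finite sequence $\xi$ of events, $\xi|r$ is the word of actions of $r$. The sequence $\xi$ is a *run* if:

1. each $\xi|r$ is a trace of the type of $r$;
2. in every prefix of $\xi$, the labels that $r$ has received from $s$ form a prefix of those that $s$ has sent to $r$, for all roles $r,s$.

This is the standard semantics with one unbounded FIFO queue for each ordered pair of roles. A run is *complete* if each $\xi|r$ is complete and every message sent has been received.

**Definition 1 (Correctness).** A session is *correct* if every run is a prefix of a complete run.

**Properties of Sessions.** A trace *respects* another trace of the same type if the two do not first differ at an output. That is, if $\sigma\alpha$ is a prefix of one, $\sigma\alpha'$ is a prefix of the other, and $\alpha,\alpha'$ are outputs, then $\alpha=\alpha'$. Given traces $g=(g_r)$ for some of the roles, a run $\xi$ respects $g$ if $\xi|r$ respects $g_r$ for each of these roles.

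The first lemma is a form of Kahn's determinacy principle [16].

**Lemma 1 (Determinacy).** *Let $\xi$ be a run. If some complete run $\xi'$ of the same session respects $(\xi|r)_r$, then $\xi$ is a prefix of a complete run.*

*Proof.* We show $\xi|r\le\xi'|r$ for all $r$, by induction along $\xi$. Suppose that $r$ has performed $\sigma\le\xi'|r$ and next performs $\alpha$. Since $\xi'|r$ is complete, it continues after $\sigma$ with some $\alpha'$ on the same channel.

If these are outputs, they are equal by assumption. Otherwise both are the $k$-th input from some role $s$. The $k$-th output of $s$ to $r$ occurs earlier in $\xi$, so by induction it has the same label in $\xi'$. Hence $\alpha=\alpha'$.

Now delete from $\xi'$, for each $r$, the events that form the prefix $\xi|r$, and append what remains to $\xi$. The local traces of the result are those of $\xi'$. For each remaining input, the matching output is in $\xi$ or earlier in the remainder. The result is therefore a complete run. ∎

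**Lemma 2 (Fixing Choices).** *In a correct session, every run that respects $g$ extends to a complete run that respects $g$.*

*Proof.* Let $m(\zeta)$ be the sum, over the roles of $g$, of the length of the longest common prefix of $\zeta|r$ and $g_r$. This number is bounded, and it does not decrease when a run is extended. Among the extensions of the given run that respect $g$, choose one that maximises $m$, and complete it.

Suppose that the completion does not respect $g$. Its first offending event is an output by some $r$ at a point where $g_r$ prescribes a different output. Stop just before that event and perform the prescribed output, which is possible because outputs never block. The new run respects $g$ and has a larger $m$, a contradiction. ∎

## 4 Fair Refinement

Fix a role $p$ and a finite non-empty set $Q$ of *peers*, with $p\notin Q$. The types $S$ and $T$ that we compare mention only peers. A *context* $\Gamma$ assigns types to the peers, and possibly to further roles, so that $\Gamma,p{:}T$ is a session. It is *finite-state* if all its types are regular.

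**Definition 2 (Fair Refinement).** We write $S\sqsubseteq T$ if, for every context $\Gamma$, correctness of $\Gamma,p{:}T$ implies correctness of $\Gamma,p{:}S$. We write $S\sqsubseteq_{\mathrm{fin}}T$ if this holds for every finite-state context.

**Relationship to Earlier Definitions.** Correctness is the notion of [21] with queues added, and that of [3] with any number of participants. Our completeness proof for $\sqsubseteq$ uses no role outside $Q\cup\{p\}$. So when there is one peer, $\sqsubseteq$ is binary fair refinement against arbitrary partner types.

**Tests.** A context may restrict the inputs of $T$, but it must accept all its outputs and leave it a way to finish.

**Definition 3 (Test).** A *test* of $T$ is a non-empty set $F$ of complete traces of $T$ with the following closure property: if $\sigma\alpha\in\mathrm{pref}(F)$, $\alpha$ is an output, and $\sigma\alpha'$ is a trace of $T$, then $\sigma\alpha'\in\mathrm{pref}(F)$. A test is *computable* if $\mathrm{pref}(F)$ is decidable. A type is *viable* if it has a test.

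We also regard a test as a type, namely the subtree of $T$ with traces $\mathrm{pref}(F)$. If $\sigma\in\mathrm{pref}(F)$, then $\sigma^{-1}F$ is a test of $T/\sigma$.

Tests are closed under non-empty unions, so a viable $T$ has a largest test $T^\circ$. Since $T^\circ$ keeps all outputs of its nodes, $T$ and $T^\circ$ have the same tests.

**Lemma 3 (Grafting).** *Let $F$ be a test of $T$, let $\tau\in\mathrm{pref}(F)$, and let $F'$ be a test of $T/\tau$. Replacing the elements of $F$ that extend $\tau$ by $\tau F'$ gives a test of $T$. It is computable if $F$ and $F'$ are.*

*Proof.* The new prefix closure consists of $\tau\,\mathrm{pref}(F')$ and the elements of $\mathrm{pref}(F)$ that do not extend $\tau$. This gives computability. Closure at a node that extends $\tau$ comes from $F'$. Closure at any other node comes from $F$, since each child of such a node either equals $\tau$ or does not extend it. ∎

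**Convergence.** The next definition adapts Padovani's convergence rule [20] to an arbitrary set of goals.

**Definition 4 (Convergence).** For a type $U$ and a set $D$ of complete traces of $U$, the relation $U\Downarrow D$ is the least one closed under the following rule. We have $U\Downarrow D$ if every complete trace $\tau\notin D$ of $U$ has a prefix $\sigma$ for which there is an output $\alpha$ such that $\sigma\alpha$ is a trace of $U$ and
$$U/\sigma\alpha\ \Downarrow\ (\sigma\alpha)^{-1}D .$$

In words, on the way to any unwanted ending there is an output that leads closer to $D$.

**Lemma 4.** *$U\Downarrow D$ if and only if every test of $U$ meets $D$.*

*Proof.* From left to right we use induction on the derivation of $U\Downarrow D$. Let $F$ be a test and take $\tau\in F$. If $\tau\in D$, we are done. Otherwise take $\sigma\alpha$ as in the rule. By closure $\sigma\alpha\in\mathrm{pref}(F)$, and by induction the test $(\sigma\alpha)^{-1}F$ meets $(\sigma\alpha)^{-1}D$.

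Conversely, call a trace $\sigma$ *bad* if $U/\sigma\Downarrow\sigma^{-1}D$ fails, and suppose that the empty trace $\varepsilon$ is bad. By the rule, each bad $\sigma$ has a completion outside $D$ along which, from $\sigma$ onwards, all children of output nodes are bad.

Let $F$ be the set of complete traces outside $D$ along which all children of output nodes are bad. It is non-empty because $\varepsilon$ is bad. Any child of an output node in $\mathrm{pref}(F)$ is bad, so it has a completion as above, and that completion lies in $F$. Thus $F$ is a test disjoint from $D$. ∎

**Properties of Tests.** We need two effectiveness results.

**Lemma 5.** *Let $T$ be regular and let $D$ be given by a deterministic finite automaton. The union of the tests of $T$ that are disjoint from $D$ is regular and can be computed in polynomial time. In particular, viability is decidable, and $T^\circ$ is regular when it exists.*

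*Proof.* Take the product of the graph of $T$ with the automaton. Call a vertex a *target* if its type is $\mathsf{end}$ and its state is rejecting. Let $X$ be the largest set of vertices such that:

- every output vertex in $X$ has all its successors in $X$;
- from every vertex in $X$, a target is reachable inside $X$.

Repeatedly deleting offending vertices computes $X$. The vertices visited by a test disjoint from $D$ satisfy both conditions, so they lie in $X$. Conversely, if the root is in $X$, the complete traces that stay in $X$ form a test disjoint from $D$. For the last claim, take $D=\varnothing$. ∎

**Lemma 6.** *Every recursively enumerable test $F$ of a regular type contains a computable test.*

*Proof.* For $\sigma\in\mathrm{pref}(F)$, let $c(\sigma)$ be the first extension of $\sigma$ in a fixed enumeration of $F$. If $\sigma\le\sigma'\le c(\sigma)$, then $c(\sigma')=c(\sigma)$.

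Generate a tree $X$ from $\varepsilon$ as follows. At an output node keep all children. At an input node $\sigma$ keep only the child that is a prefix of $c(\sigma)$. By induction $X\subseteq\mathrm{pref}(F)$, so every call to $c$ terminates and $X$ is decidable. For each $\sigma\in X$, the complete trace $c(\sigma)$ is in $X$. Hence the complete traces in $X$ form a computable test contained in $F$. ∎

## 5 Fair Forwarders

A forwarder has an *outer* side, where it behaves as the supertype, and an *inner* side, where it serves the subtype. It passes messages from one side to the other, preserving the order on each channel.

**Queues.** A queue $\Psi$ is a word of actions, taken up to swapping adjacent actions on different channels. An entry $q?\ell$ has been accepted from the context and awaits delivery to the subtype. An entry $q!\ell$ has been collected from the subtype and awaits release to the context.

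**Judgements and rules.** Judgements have the form $\Psi\Vdash S\lhd T$. The rules are:

$$\frac{}{\varepsilon\Vdash\mathsf{end}\lhd\mathsf{end}}\ \text{Ax}$$

$$\frac{\{\Psi\cdot q?\ell_i\Vdash S\lhd T_i\}_{i\in I}}{\Psi\Vdash S\lhd q?\{\ell_i.T_i\}_{i\in I}}\ \text{Accept}
\qquad
\frac{\Psi\Vdash S_k\lhd T\qquad k\in I}{q?\ell_k\cdot\Psi\Vdash q?\{\ell_i.S_i\}_{i\in I}\lhd T}\ \text{Deliver}$$

$$\frac{\{\Psi\cdot q!\ell_i\Vdash S_i\lhd T\}_{i\in I}}{\Psi\Vdash q!\{\ell_i.S_i\}_{i\in I}\lhd T}\ \text{Collect}
\qquad
\frac{\Psi\Vdash S\lhd T_k\qquad k\in I}{q!\ell_k\cdot\Psi\Vdash S\lhd q!\{\ell_i.T_i\}_{i\in I}}\ \text{Release}$$

A *forwarder* is a possibly infinite derivation whose root has an empty queue.

For a node $J$, the *outer trace* $o(J)$ lists the actions of the Accept and Release steps on the path from the root to $J$. The *inner trace* $i(J)$ lists those of the Deliver and Collect steps. The rules maintain the following *queue invariant*.

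- On each input channel, the actions of $o(J)$ are those of $i(J)$ followed by those in the queue.
- On each output channel, the actions of $i(J)$ are those of $o(J)$ followed by those in the queue.

At an Ax leaf, both traces are complete and they agree on every channel.

**Validity.** For a node $J$, put
$$\mathrm{Done}(J)=\{\tau:\text{some Ax leaf at or above }J\text{ has outer trace }o(J)\,\tau\}.$$

**Definition 5 (Validity).** A forwarder is *valid* if $U\Downarrow\mathrm{Done}(J)$ for every node $J$, where $U$ is the right-hand type of $J$. An *escape* at $J$ is a test of $U$ disjoint from $\mathrm{Done}(J)$. A forwarder is *effectively valid* if no node has a computable escape.

By Lemma 4, a forwarder is valid exactly when no node has an escape. The set $\mathrm{Done}(J)$ merges all branches with the same outer trace. This is how messages collected after $J$ stay hidden from the context until they are released.

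**Example 1.** A forwarder for $S_1\lhd T_1$ has no Ax leaf, so the set of all complete traces of $T_1$ is an escape at its root.

For $S_2\lhd T_2$, collect until the bill is stored and then release everything. Each node has an Ax leaf above it. The right-hand types have no inputs, so each has just one test, the set of all its complete traces. This forwarder is valid.

**Example 2 (Matching Pennies).** For $S_3\lhd T_3$, collect $j$, collect $\mathit{go}$, release $\mathit{go}$, accept $i$, release $j$, and deliver $i$. This reaches Ax if $i=j$, and the root judgement otherwise.

At the root, and at nodes where $j$ has just been released, Done contains all complete traces, so convergence is immediate. Now let $J$ be a node at which $j$ is stored. Every complete trace of its right-hand type has a prefix $\sigma$ that reaches the next output to $r$. The set $(\sigma\cdot r!j)^{-1}\mathrm{Done}(J)$ again contains all complete traces, so the rule of Definition 4 applies. The forwarder is valid.

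**Properties of Forwarders.** A forwarder is *cyclic* if it is the unfolding of a finite graph. Cyclic forwarders are finite certificates that can be checked.

**Proposition 1.** *For cyclic forwarders between regular types, validity and effective validity coincide and are decidable in exponential time.*

*Proof.* Read Accept and Release steps as letters, Deliver and Collect steps as silent moves, and Ax leaves as accepting states. The graph then becomes a nondeterministic automaton for each $\mathrm{Done}(J)$. Determinise it and apply Lemma 5. If there is an escape, the largest one is regular, hence computable. ∎

For completeness, one schedule will suffice. The *canonical tree* of $S$ and $T$ is built from $\varepsilon\Vdash S\lhd T$ by selecting a rule at each node as follows.

1. If the right-hand type is an input, select Accept.
2. If it is an output and the queue has an entry on its channel, select Release.
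3. Otherwise select Collect, Deliver or Ax, according to whether the left-hand type is an output, an input or $\mathsf{end}$.

If the selected rule does not apply, the node is a *stuck* leaf. We use the notation $o(J)$, $i(J)$ and $\mathrm{Done}(J)$ for this tree too. It is a forwarder exactly when it has no stuck leaf.

For complete traces, write $\rho\preccurlyeq\tau$ if they agree on every channel and every input that precedes an output in $\rho$ also precedes it in $\tau$. Here we identify the $k$-th action on a channel in $\rho$ with the $k$-th action on that channel in $\tau$. The next lemma says that the canonical schedule loses no match. It plays the part that invertibility plays in [8].

**Lemma 7 (Matching).** *Let $J$ be a node of the canonical tree of $S$ and $T$. Let $\rho\ge i(J)$ and $\tau\ge o(J)$ be complete traces of $S$ and $T$, with $\rho\preccurlyeq\tau$. Then $\tau\in o(J)\,\mathrm{Done}(J)$.*

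*Proof.* We use induction on the number of actions of $\rho$ and $\tau$ not yet performed at $J$. It suffices to show that the selected rule applies, and that it is Ax or has a premise that follows $\rho$ and $\tau$.

If the next action of $\tau$ is an input, Accept has such a premise.

Suppose that it is an output $y$ and that the queue has an entry on its channel. By the queue invariant, the first such entry is the action of $\rho$ identified with $y$. It has the same label, so Release applies.

In the remaining case, either $o(J)=\tau$, or the next action of $\tau$ is an output $y$ that does not occur in $i(J)$. If $i(J)=\rho$, the second alternative is impossible. The queue is then empty, and Ax applies.

Otherwise let $x$ be the next action of $\rho$. If $x$ is an output, Collect has the required premise. If $x$ is an input, we claim that it occurs in $o(J)$. This is clear when $o(J)=\tau$. In the other alternative, $x$ precedes $y$ in $\rho$, hence in $\tau$, which proves the claim. By the queue invariant, $x$ is the first entry on its channel, and Deliver applies. ∎

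**Relation to Fair Refinement.** We can now state the main result, which is proved in the next section.

**Theorem 1.** *If $T$ is not viable, then $S\sqsubseteq T$ for every $S$. If $T$ is viable, the following are equivalent:*

1. *$S\sqsubseteq T$;*
2. *$\varepsilon\Vdash S\lhd T^\circ$ has a valid forwarder;*
3. *the canonical tree of $S$ and $T^\circ$ is a valid forwarder.*

*For regular $S$ and $T$, the same holds with $\sqsubseteq_{\mathrm{fin}}$ in place of $\sqsubseteq$ and "effectively valid" in place of "valid".*

## 6 Composing Sessions with Fair Forwarders

**Eliminating the Forwarder.** A branch of a forwarder turns a run of the supertype into a run of the subtype, with no change to the other participants.

**Lemma 8 (Composition).** *Let $J$ be a node of a forwarder for $S\lhd T^\circ$, or of the canonical tree. Let $\zeta$ be a run of $\Gamma,p{:}T$ with $\zeta|p=o(J)$. Then $\Gamma,p{:}S$ has a run $\xi$ with $\xi|p=i(J)$ and $\xi|r=\zeta|r$ for all $r\neq p$. If $\zeta$ is complete and $J$ is an Ax leaf, then $\xi$ is complete.*

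*Proof.* The run $\zeta$ and the path to $J$ both contain the actions of $o(J)$, in the same order. Merge them into one sequence, identifying these actions and preserving both orders. Then erase the actions of $o(J)$, and regard the inner actions as events of $p$.

On a channel into $p$, the $k$-th Deliver follows the $k$-th Accept, which follows the $k$-th send. On a channel out of $p$, the $k$-th reception follows the $k$-th Release, which follows the $k$-th Collect. In both cases the three labels agree. Other channels are unchanged, so the result is a run. The last claim follows from the queue invariant. ∎

**Proposition 2 (Soundness).** *Let $\Gamma,p{:}T$ be correct. Then $T$ is viable. If $\varepsilon\Vdash S\lhd T^\circ$ has a valid forwarder, then $\Gamma,p{:}S$ is correct. When $T$ is regular and $\Gamma$ is finite-state, effective validity suffices.*

*Proof.* Let $\xi$ be a run of $\Gamma,p{:}S$. Put $g=(\xi|r)_{r\ne p}$ and
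$$F=\{\zeta|p:\ \zeta\text{ is a complete run of }\Gamma,p{:}T\text{ that respects }g\}.$$
By Lemma 2, $F$ is non-empty. Suppose that $\sigma\alpha\in\mathrm{pref}(F)$ with $\alpha$ an output, and that $\sigma\alpha'$ is a trace of $T$. Stop a witnessing run just before $p$ performs $\alpha$, and let $p$ perform $\alpha'$. The new run still respects $g$, so Lemma 2 gives $\sigma\alpha'\in\mathrm{pref}(F)$.

Thus $F$ is a test, and $T$ is viable. In the finite-state case $F$ is recursively enumerable, and we replace it by a computable test contained in it, using Lemma 6.

Say that a node $J$ of the forwarder is *on $F$* if $o(J)\in\mathrm{pref}(F)$. Then $o(J)^{-1}F$ is a test of its right-hand type, computable if $F$ is. It is not an escape, so there is an Ax leaf at or above $J$ with outer trace in $F$.

Consider the nodes on $F$ whose inner trace respects $\xi|p$. The root is one of them. Choose one, $J$, whose inner trace has the longest common prefix with $\xi|p$. Let $K$ be an Ax leaf at or above $J$ with $o(K)\in F$.

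We claim that $i(K)$ respects $\xi|p$. If not, the first offending step is a Collect between $J$ and $K$. That rule also has a premise for the output prescribed by $\xi|p$. This premise is on $F$, since Collect does not change the outer trace. Its inner trace respects $\xi|p$ and shares a longer prefix with it, contrary to the choice of $J$.

Since $o(K)\in F$, there is a complete run $\zeta$ of $\Gamma,p{:}T$ that respects $g$ and has $\zeta|p=o(K)$. Lemma 8 turns it into a complete run of $\Gamma,p{:}S$ that respects $\xi|r$ for every role $r$, including $p$. By Lemma 1, $\xi$ can be completed. ∎

**From Tests to Contexts.** For the converse we implement a test $F$ of $T$ by a context $\Gamma_F$. Choose a peer $h$, the *hub*, and a finite non-empty set $\Lambda$ containing the labels of $S$ and $T$. Every other peer $q$ is a *relay*:
$$R_q=h?\{\ \mathit{get}.\,p?\{\ell.\,h!\ell.\,R_q\}_{\ell\in\Lambda},\quad \mathit{put}_\ell.\,p!\ell.\,R_q\ \ (\ell\in\Lambda),\quad \mathit{stop}.\,\mathsf{end}\ \}.$$
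The hub walks down the tree $F$.

- At an input node for the peer $q$, it chooses one of the actions $q?\ell$ of that node and *puts* it. This means sending $\mathit{put}_\ell$ to $q$, or sending $\ell$ to $p$ if $q=h$.
- At an output node for $q$, it *gets* one of the actions $q!\ell$ of that node. This means sending $\mathit{get}$ to $q$ and reading the answer, or reading from $p$ if $q=h$.
- At a leaf, it sends $\mathit{stop}$ to each relay and ends.

The *record* of a run is the sequence of actions that the hub has put or got. It is determined by the trace of the hub and belongs to $\mathrm{pref}(F)$.

To make the hub finite-state we use *queue programs*. These are deterministic finite controls whose steps append a letter to a FIFO queue, or remove its first letter and branch on it. They can simulate Turing machines [27, 1], and we use this fact in the following form. Let $f$ be a total computable function from words to a finite set. From a machine for $f$ one can compute a queue program, over a larger alphabet, that starts with queue $w\#$, never reads an empty queue, and exits with queue $w\#$ and with $f(w)$ in its control state.

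**Lemma 9 (Hub).** *For every test $F$ of $T$, the context $\Gamma_F$ has the following properties.*

1. *For each $\tau\in\mathrm{pref}(F)$, the session $\Gamma_F,p{:}T$ has a run $\zeta$ with record $\tau$ and $\zeta|p=\tau$. It can be taken complete if $\tau\in F$.*
2. *The session $\Gamma_F,p{:}T$ is correct.*
3. *If $\xi$ is a complete run of $\Gamma_F,p{:}S$ with record $\tau$, then $\tau\in F$ and $\xi|p\preccurlyeq\tau$.*

*If $F$ is computable, there is a finite-state context with the same properties.*

*Proof.* For (1), perform the actions of $\tau$ in order, transmitting each message all the way before starting the next.

Relays preserve order and labels. So the following holds in any run, whatever the type of $p$:

> $(*)$ On each channel, the $k$-th action of $p$ and the $k$-th action of the record have the same label when both exist. An input is performed by $p$ only after it is put. An output is got only after $p$ performs it. In a complete run, $p$ and the record have equally many actions on each channel.

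For (2), let $\xi$ be a run with record $\sigma$. Both $\sigma$ and $\xi|p$ are traces of $T$. At a first difference they would have different labels at the same position of the same channel, contradicting $(*)$. So one is a prefix of the other.

If $\xi|p$ is the longer one, its additional actions are outputs by $(*)$, and then $\xi|p\in\mathrm{pref}(F)$ by closure. In either case some $\tau\in F$ extends both traces. The only output choices in the session are those of $p$ and the puts of the hub. Hence the complete run given by (1) for $\tau$ respects all local traces of $\xi$, and Lemma 1 applies.

For (3), the hub has ended, so $\tau\in F$. By $(*)$, the two traces agree on every channel. Suppose that $p$ performs an input $x$ before an output $y$. Then $x$ is put before $p$ reads it, and $y$ is got after $p$ sends it. So $x$ precedes $y$ in $\tau$.

Finally, let $F$ be computable. The direction, peer and label set of the node reached by a record $\sigma$ form a computable function of $\sigma$ with finite range, which we extend arbitrarily to other words. Take a queue program for this function, with alphabet $\Sigma$, and add a role $e$ of type
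$$E=h?\{\,a.\,h!a.\,E\ \ (a\in\Sigma),\quad\mathit{stop}.\,\mathsf{end}\,\}.$$
By sending to $e$ and reading from $e$, a finite-state hub has a FIFO queue at its disposal.

The hub keeps $\sigma\#$ in this queue, starting with $\#$. It runs the program, puts or gets an action $\alpha$, and rotates the queue to obtain $\sigma\alpha\#$. At a leaf it empties the queue and stops $e$ as well. The added steps involve no output choices, and only finitely many occur between two puts or gets. The arguments for (1)–(3) are therefore unchanged. ∎

**Proposition 3 (Completeness).** *Let $T$ be viable. If $S\sqsubseteq T$, then the canonical tree of $S$ and $T^\circ$ is a valid forwarder. If $S$ and $T$ are regular and $S\sqsubseteq_{\mathrm{fin}}T$, it is an effectively valid forwarder.*

*Proof.* Let $J$ be a node and $F'$ a test of its right-hand type $T^\circ/o(J)$. In the second case, assume that $F'$ is computable. We show that $F'$ meets $\mathrm{Done}(J)$.

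Graft $F'$ onto $T^\circ$ at $o(J)$, obtaining a test $F$ by Lemma 3. In the second case $F$ is computable by Lemmas 3 and 5, and we take $\Gamma_F$ finite-state. The session $\Gamma_F,p{:}T$ is correct by Lemma 9(2). By the refinement hypothesis, so is $\Gamma_F,p{:}S$.

Lemma 9(1) and Lemma 8 give a run of $\Gamma_F,p{:}S$ with record $o(J)$ in which $p$ has performed $i(J)$. Complete it. Let $\tau\ge o(J)$ be the final record and $\rho\ge i(J)$ the final trace of $p$. By Lemma 9(3), $\rho\preccurlyeq\tau$ and $\tau\in F$, so $\tau\in o(J)F'$. By Lemma 7, $\tau\in o(J)\,\mathrm{Done}(J)$. Hence $F'$ meets $\mathrm{Done}(J)$.

We may take for $F'$ the set of all complete traces of $T^\circ/o(J)$, which is computable when $T$ is regular. So $\mathrm{Done}(J)$ is never empty, and no leaf is stuck. The tree is therefore a forwarder with no escape, or with no computable escape in the second case. ∎

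*Proof of Theorem 1.* If $T$ is not viable, Proposition 2 shows that no context is correct with it, so both refinements hold vacuously. Otherwise (1) implies (3) by Proposition 3, (3) implies (2) trivially, and (2) implies (1) by Proposition 2. This argument covers both versions of the theorem. ∎

## 7 Degrees of Undecidability

Validity is an inductive condition with infinitely many premises, and effective validity quantifies over programs. We now show that neither can be replaced by a condition of lower logical complexity.

**Encoding Trees.** A *tree* here is a non-empty prefix-closed set $W$ of finite sequences of natural numbers. A *branch* is an infinite sequence all of whose finite prefixes are in $W$.

**Lemma 10.** *From a machine deciding a tree $W$, one can compute regular types $S$ and $T$ with a single peer such that:*

1. *$S\sqsubseteq T$ if and only if $W$ has no branch;*
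2. *$S\sqsubseteq_{\mathrm{fin}}T$ if and only if $W$ has no computable branch.*

*Proof.* Encode $(n_1,\dots,n_k)$ as $1^{n_1}0\cdots1^{n_k}0$. Take a queue program that decides whether a word encodes an element of $W$, and let $\Sigma\supseteq\{0,1,\#\}$ be its alphabet. Put
$$T=q!\{\,a.\,q?a.\,T\ \ (a\in\Sigma),\quad \mathit{ask}.\,N,\quad \mathit{stop}.\,\mathsf{end}\,\},\qquad N=q?\{1.N,\ 0.T\}.$$
Every trace of $T$ extends to a complete one, so $T^\circ=T$. Each letter that $T$ sends comes back unchanged, and $\mathit{ask}$ is answered by a number in unary.

The type $S$ is a finite control that appends a letter $a$ by $q!a$ and removes one by $q?a$. It first appends $\#$. It then repeats the following round, which starts with a queue $w\#$.

1. Remove and re-append letters until $\#$ is removed, leaving $w$.
2. Send $\mathit{ask}$ and then append $\#$. The queue becomes $w1^n0\#$, where $n$ is the answer.
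3. Run the program. If the sequence is in $W$, start the next round. Otherwise remove all letters up to and including $\#$, send $\mathit{stop}$, and end.

In the canonical tree, each output of $S$ is collected and released at once, and the reply is then accepted. So whenever $S$ is about to move, the forwarder's queue is exactly the queue of this program. No leaf is stuck, and the only branching is at $N$. A path reaches Ax exactly when its answers form a finite sequence outside $W$.

Suppose that $W$ has a branch $(n_1,n_2,\dots)$. Let $F$ be the set of complete traces of $T$ in which the $k$-th $\mathit{ask}$, if there is one, is answered by $1^{n_k}0$. This is a test, because $\mathit{stop}$ is available after every reply. It is computable if the branch is. The answers along any trace in $F$ form a sequence in $W$, so $F$ is an escape at the root.

Conversely, let $F$ be an escape at a node $J$. Follow the tree upwards from $J$, keeping the outer trace in $o(J)\,\mathrm{pref}(F)$. Outputs can be followed by closure, and the echoed inputs are unique. At $N$, follow $1^n0$ for the least $n$ that $F$ allows. Such an $n$ exists because every element of $\mathrm{pref}(F)$ has a completion in $F$.

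This path never reaches Ax, since $F$ is disjoint from $\mathrm{Done}(J)$. Each round is finite, so the path contains infinitely many rounds. Its answers, including the finitely many given before $J$, form a branch of $W$. The branch is computable if $F$ is.

Both claims now follow from Theorem 1. ∎

We use two classical facts. First, for every $\Pi^1_1$ set $X$ there is a uniformly computable family of trees $W_e$ such that $e\in X$ if and only if $W_e$ has no branch [26, Ch. 16]. Second, the set of indices of machines whose domain is decidable is $\Sigma^0_3$-complete [28, §IV.3].

**Theorem 2.** *On regular types, $\sqsubseteq$ is $\Pi^1_1$-complete and $\sqsubseteq_{\mathrm{fin}}$ is $\Pi^0_3$-complete under many-one reductions. Both lower bounds hold with a single peer. Moreover, there are regular types with a single peer such that $S\sqsubseteq_{\mathrm{fin}}T$ but $S\not\sqsubseteq T$.*

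*Proof.* A context can be coded by a set of natural numbers, and correctness is arithmetical in this code. So $\sqsubseteq$ is $\Pi^1_1$. A finite-state context is a finite object, and its correctness with a regular type is $\Pi^0_2$. A universally quantified implication between two $\Pi^0_2$ statements is $\Pi^0_3$, which gives the bound for $\sqsubseteq_{\mathrm{fin}}$.

Hardness of $\sqsubseteq$ follows from the first fact and Lemma 10(1).

For $\sqsubseteq_{\mathrm{fin}}$, given a machine $M$, let $W_M$ consist of the sequences $(n_1,\dots,n_k)$ such that, for each $j\le k$:

- if $n_j=0$, then $M$ does not halt on $j$ within $k$ steps;
- if $n_j>0$, then $M$ halts on $j$ in exactly $n_j-1$ steps.

This tree is decidable uniformly in $M$. It has exactly one branch, which lists the halting times of $M$, with $0$ for divergence. The branch is computable if and only if the domain of $M$ is decidable. Lemma 10(2) and the second fact give $\Pi^0_3$-hardness.

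For the last claim, take a machine whose domain is undecidable. Its tree has a branch but no computable branch. ∎

In particular, no sound proof system with finite, mechanically checkable proofs is complete for either relation. Even in binary sessions, a replacement can be harmless for every finite-state partner and still fail with a non-regular one.

## 8 Related Work

Our starting point is the work of Carbone, Marin and Schürmann [8]. We take from it the use of sequents with queues, rules that only store and pass on messages, the principle that one schedule can stand for all, and composition through a forwarder. Their types are finite, and they study compatibility. Subtyping and fairness are outside their scope. Our hub is close to their forwarder processes and to the earlier arbiters [7] and mediums [6].

Fair subtyping descends from fair testing [25]. Padovani [20, 21] characterised it for synchronous sessions, and Definition 4 and Lemma 4 are adaptations of his convergence argument. Ciccone, Dagnino and Padovani [10] use fair subtyping to obtain fair termination of synchronous multiparty processes. Bravetti and Zavattaro [5] studied a related refinement for service contracts with message queues.

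The closest results concern asynchronous binary sessions [3, 22, 4]. The viability of a type corresponds to controllability in [3]. Theorem 1 goes beyond the complete characterisation of [4] by allowing any number of peers. With one peer there is only one output channel, so the canonical forwarder releases each output as soon as it collects it, or gets stuck. The hidden commitments of Example 2 then do not arise. Undecidability was known from [3], but we know of no earlier determination of its degree, nor of a separation between finite-state and arbitrary contexts.

Ghilezan et al. [13] give the precise asynchronous multiparty subtyping for a liveness property that does not assume fair choices. Recent top-down [23] and denotational [18] theories build on their relation. Our order $\preccurlyeq$ is their refinement of choice-free types, restricted to finite traces. Building a characteristic context to prove completeness also follows [9, 12, 13]. The first two examples of §2 show that their relation and ours are incomparable.

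Using a supertype as the queue of a machine comes from the undecidability proofs in [2, 17]. The connection between fairness and well-founded trees is classical; see Harel [14]. Lemma 10 combines these two ideas through an input loop that every test must eventually allow the type to leave.

## 9 Conclusions and Future Work

We have characterised fair asynchronous multiparty refinement by forwarders, for both arbitrary and finite-state contexts, and determined the degree of undecidability of each relation. We close with the scope of these results and some open directions.

**Which Refinement Should a Type System Use?** A valid forwarder justifies a replacement in every context. An effectively valid one justifies it in finite-state contexts, and by Theorem 2 this is a strictly weaker guarantee. For cyclic forwarders the distinction disappears and checking is decidable. Finding small cyclic forwarders efficiently is a natural next step.

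**A Single Finite-State Partner.** Our finite-state contexts use one auxiliary role as memory. We have not characterised the binary relation in which the whole context is a single regular type. It contains $\sqsubseteq_{\mathrm{fin}}$, and so it strictly contains $\sqsubseteq$.

**Richer Types.** We have treated labels and directed choice, without delegation. Lemma 1 depends on each input having a single sender, and types with races would need a different argument. Delegation appears closer, since the forwarders of [8] already start a new forwarder for each transmitted channel.
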